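# The Fujita phenomenon for an arbitrary dispersal kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for $\partial_tu=Au+f(u)$ to have a nontrivial nonnegative global solution in $\mathbb R^N$, where $A$ is an arbitrary Lévy generator. No symmetry, moment, smoothing or scaling assumption is made. The same integral test, multiplied by a survival factor, holds in half-spaces and in convex cones that satisfy a survival condition. For symmetric operators in a half-space with zero exterior data, the factor is always $t^{-1/2}$. We also classify radial finite-variance kernels with algebraic tails in all convex cones. In narrow cones the tail determines the Fujita exponent, and global solutions exist at that exponent. Finally, we prove that the integral test characterises the hair trigger effect, which settles a problem of Alfaro.

## 1. Previous results

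Consider nonnegative solutions of

$$\partial_tu=Au+f(u)\quad\text{in }\Omega,\qquad u(0)=u_0.\tag{1}$$

Fujita's problem is to decide whether every nontrivial solution blows up. For $f(u)=u^p$ the following is known.

- For $A=\Delta$ in $\mathbb R^N$, this happens exactly when $p\le1+2/N$ [F, Ha, KST]. In a cone the exponent is $1+2/(N+\gamma)$, where $\gamma$ is the degree of the positive harmonic function vanishing on the boundary [Kv, LM].
- For $A=-(-\Delta)^{\beta/2}$ in $\mathbb R^N$, the condition is $p\le1+\beta/N$ [Su]. Laister and Sierżęga [LS] give a sharp test for this operator and a class of convex $f$. Hisa [Hi] treats it in smooth open sets.
- For $Au=J*u-u$ in $\mathbb R^N$, García-Melián and Quirós [GQ] treat compactly supported $J$. Alfaro [A] obtains the condition $p\le1+\beta/N$ for bounded radial $J$ with $\widehat J(\xi)=1-a|\xi|^\beta+o(|\xi|^\beta)$. For the reaction $u^p(1-u)$ he proves convergence to $1$ when $p<1+\beta/(2N)$. He leaves the range $1+\beta/(2N)\le p\le1+\beta/N$ open.
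- Alfaro and Kavian [AK] define the half-space problem by odd reflection. Under the same expansion of the symbol they find the exponent $1+\beta/(N+1)$. They settle the critical case under further restrictions on $A$.

For general semigroups there are sufficient conditions for blow-up and sufficient conditions for global existence [W, M, LSZ, CFL]. These leave a gap that contains the critical cases. Recent critical results on metric measure spaces and graphs use heat kernel or volume hypotheses [MP, GHHS].

To my knowledge, no necessary and sufficient condition was known for general kernels, even in $\mathbb R^N$.

## 2. New results

### Setting

Let $Y$ be any Lévy process in $\mathbb R^N$ with $Y_0=0$. Let $\mu_t$ be the law of $Y_t$, write $\mathbb Ee^{i\xi\cdot Y_t}=e^{-t\psi(\xi)}$, and let $Z$ be the last coordinate of $Y$. The operator $A$ is the generator of $\phi\mapsto\mu_t*\phi$. This includes $J*u-u$ for every probability measure $J$. We consider two linear problems.

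**The killed problem.** Here $\Omega$ is a nonempty open convex cone, possibly $\mathbb R^N$, and $u=0$ outside $\Omega$. Put $\tau_y=\inf\{t\ge0:y+Y_t\notin\Omega\}$. The semigroup is defined by

$$\int_\Omega w\,S_t\phi=\int_\Omega\phi(y)\,\mathbb E[w(y+Y_t);\tau_y>t]\,dy$$

for bounded Borel $w$. Thus $0\le S_t\phi\le\mu_t*\phi$ when $\phi\ge0$.

**The odd problem of [AK].** Here $\Omega=\mathbb R^N_+=\{x_N>0\}$, the laws $\mu_t$ are invariant under $x_N\mapsto-x_N$, and $S_t\phi=(\mu_t*\tilde\phi)|_\Omega$, where $\tilde\phi$ is the odd extension. As in [AK], we assume that $S_t$ preserves positivity.

In both cases $S_t$ is a positive, strongly continuous contraction semigroup on $L^1(\Omega)$ that also contracts $L^\infty$.

We assume that $f$ is locally Lipschitz on $[0,\infty)$, positive on $(0,\infty)$, and that $f(s)/s^{1+\eta}$ is nondecreasing for some $\eta>0$. With $g(s)=f(s)/s$, the last condition reads

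$$g(\theta s)\le\theta^\eta g(s)\qquad(0<\theta\le1).\tag{2}$$

For $0\le u_0\in L^1\cap L^\infty$, Picard iteration gives a unique maximal solution of

$$u(t)=S_tu_0+\int_0^tS_{t-s}f(u(s))\,ds.$$

It is continuous in $L^1$ and obeys the comparison principle. Either it is global, or its $L^\infty$ norm blows up in finite time.

### The integral test

Put

$$k(t)=\int_{|\xi|\le1}e^{-t\operatorname{Re}\psi(\xi)}\,d\xi .$$

For the killed problem we use the following survival condition.

**(S)** There are a positive nonincreasing function $m$ on $[0,\infty)$ and a constant $K$ such that $\int_0^tm\le Kt\,m(t)$ for all $t$, and $\mathbb P(\tau_a>t)\asymp m(t)$ for each fixed $a\in\Omega$.

**Theorem 1.** *Consider any of the following cases.*

*(a) $\Omega=\mathbb R^N$, $A$ is arbitrary, and $m=1$.*

*(b) The killed problem in $\mathbb R^N_+$, with $\liminf_{t\to\infty}\mathbb P(Z_t\ge0)>0$ and*
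$$m(t)=\exp\Big(-\int_1^{t\vee1}\mathbb P(Z_s<0)\frac{ds}s\Big).$$
*If $Z$ is symmetric and not identically zero, the hypothesis holds and $m(t)\asymp t^{-1/2}$ for $t\ge1$.*

*(c) The killed problem in a convex cone satisfying (S).*

*(d) The odd problem, with $m(t)=\int_{-1}^1e^{-t\psi(\zeta e_N)}d\zeta$.*

*Then (1) has a nontrivial nonnegative global solution if and only if*

$$\int_1^\infty g\big(\varepsilon\,m(t)k(t)\big)\,dt<\infty\quad\text{for some }\varepsilon>0.\tag{T}$$

*If (T) holds and $u_0$ is a sufficiently small multiple of a given bounded nonnegative function with compact support in $\Omega$, then $u(t)\le2S_tu_0$ for all $t$.*

In particular, for $f(u)=u^p$ all nontrivial solutions blow up if and only if $\int_1^\infty(mk)^{p-1}dt=\infty$. By (3) below, the radius $1$ in the definition of $k$ may be replaced by any positive radius. Here are some consequences.

1. For symmetric $A$, all nontrivial solutions of $\partial_tu=Au+u^2$ in $\mathbb R^N$ blow up exactly when $\int_{|\xi|\le1}d\xi/\psi=\infty$. This is the Chung–Fuchs criterion for recurrence of $Y$.
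2. Suppose $\operatorname{Re}\psi\asymp|\xi|^\beta\log^b(1/|\xi|)$ near $0$. The exponent in $\mathbb R^N$ is $1+\beta/N$, and global solutions exist at this exponent exactly when $b>1$. The case $\beta=2$, $b=1$ covers the tails $J\sim C|x|^{-N-2}$ left open in [A].
3. Suppose $A$ is symmetric and $\psi\asymp\sum_i|\xi_i|^{\beta_i}$ near $0$. Put $s=\sum_i1/\beta_i$. All nontrivial solutions blow up exactly when $p-1$ is at most $1/s$ in $\mathbb R^N$, $1/(s+\frac12)$ in the killed half-space, and $1/(s+1/\beta_N)$ in the odd problem.
4. Critical blow-up holds for every operator satisfying the standing assumptions of [AK], without their additional restrictions.

Proposition 7 shows that (S) holds in every convex cone for symmetric kernels with tails $\asymp|x|^{-N-\beta}$, $0<\beta<2$.

### Finite-variance kernels in cones

In $\mathbb R^N$, finite-variance densities have the same Fujita exponent as the Laplacian. In cones this is false.

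**Theorem 2.** *Let $N\ge2$ and let $\Omega\ne\mathbb R^N$ be an open convex cone. Let $\gamma$ be the degree of its positive homogeneous harmonic function vanishing on $\partial\Omega$. Let $J$ be a radial probability density with $J\asymp(1+|x|)^{-N-\beta}$, where $\beta>2$. The killed problem for $\partial_tu=J*u-u+u^p$ has a nontrivial nonnegative global solution if and only if*

$$p>1+\frac2{N+\gamma}\qquad\text{and}\qquad p\ge1+\frac2{N+\beta}.$$

*If instead $J$ is radial and is $O((1+|x|)^{-n})$ for every $n$, the first condition alone is necessary and sufficient.*

Thus, when $\beta<\gamma$, global solutions exist at the critical exponent. This also shows that (S) is essentially sharp. It allows $m(t)\asymp t^{-\theta}$ for every $\theta<1$, while for every $\theta>1$ there is an example in which the test fails (see the end of Section 7).

### The hair trigger effect

**Theorem 3.** *Let $J$ be any even probability density on $\mathbb R^N$. Let $F$ be Lipschitz on $[0,1]$ and positive on $(0,1)$, with $F(0)=F(1)=0$ and $F\asymp f$ near $0$. Consider $\partial_tu=J*u-u+F(u)$ in $\mathbb R^N$, and take $m=1$.*

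*If (T) fails, then every solution with Borel datum $0\le u_0\le1$ that is not a.e. zero converges to $1$ locally uniformly. If (T) holds, then small multiples of any bounded compactly supported datum give solutions that converge uniformly to $0$.*

For Alfaro's kernels and $F=u^p(1-u)$, the hair trigger effect therefore holds exactly when $p\le1+\beta/N$.

The killed problem for general kernels when (S) fails, for example under a drift towards the boundary, is not settled here.

### The method

No pointwise kernel estimates are available in this generality, and two observations replace them. First, only the times at which the concentration function of $\mu_t$ is doubling matter in (T). At those times a fixed fraction of $\mu_t$ lies in a set of essentially minimal volume. Second, the free process is a concatenation of independent killed processes, so the killed process inherits this concentration.

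## 3. Reduction of Theorem 1 to linear estimates

Case (a) is a special case of (c), and Section 5 shows that (b) is too. So we treat (c) and (d).

Let $Q(t)=\sup_x\mu_t(x+[0,1)^N)$. This function is positive and nonincreasing. Esseen's inequalities [E] give, for every $r>0$,

$$c_r\int_{|\xi|\le r}e^{-2t\operatorname{Re}\psi}\,d\xi\le Q(t)\le C_r\int_{|\xi|\le r}e^{-t\operatorname{Re}\psi}\,d\xi.\tag{3}$$

For the upper bound, majorise the indicator of the cube by a nonnegative function with Fourier support in $B_r$. For the lower bound, apply Plancherel's theorem to $\|\mu_t*\chi\|_2^2\le CQ(t)$, where $\chi$ is the indicator of a small cube.

Fix a bounded $\phi\ge0$, not a.e. zero, with compact support $E\subset\Omega$. Put $v(t)=S_t\phi$. Constants may depend on $\phi$. In Sections 3, 4 and 6 we use the following versions of $m$.

- In case (c), choose $a\in\Omega$ so small that $E\subset2a+\Omega$, and let $m(t)=\mathbb P(\tau_a>t)$. This only changes the constant $K$.
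- In case (d), let $m(t)=\sup_x\mathbb P(Z_t\in[x,x+1))$.

Put $\omega=mQ$. By (3), used in dimensions $N$ and $1$, and by monotonicity, (T) is equivalent to

$$\int_0^\infty g(\varepsilon\omega(t))\,dt<\infty\quad\text{for some }\varepsilon>0.\tag{4}$$

The next lemma is a parabolic form of a necessary condition of Brezis–Cabré [BC] and Kalton–Verbitsky [KV].

**Lemma 4.** *If the solution with $u_0=\phi$ is global, then*

$$\int_0^TS_{T-s}f(v(s))\,ds\le\eta^{-1}v(T)\qquad\text{for all }T>0.\tag{5}$$

*Proof.* We have $0\le v\le u$. Put $r=v^{1+\eta}u^{-\eta}$, with $r=0$ where $u=0$. Then

$$r=\sup_{c\ge0}\big[(1+\eta)c^\eta v-\eta c^{1+\eta}u\big].$$

Let $0<\ell\le t\le T$. Positivity of $S_\ell$ and the integral equation give

$$S_\ell r(t-\ell)\ge(1+\eta)c^\eta v(t)-\eta c^{1+\eta}u(t)+\eta c^{1+\eta}\int_{t-\ell}^tS_{t-s}f(u(s))\,ds.$$

Outside one null set this holds for all rational $c\ge0$, and hence for all $c\ge0$. At each point take $c=v(t)/u(t)\le1$, or $c=0$ where $u(t)=0$. By (2), $c^{1+\eta}f(u(t))\ge f(v(t))$. Therefore

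$$S_\ell r(t-\ell)\ge r(t)+\eta\ell f(v(t))+o(\ell).$$

The error is $o(\ell)$ in $L^1$, uniformly in $t$, because $(\sigma,s)\mapsto S_\sigma f(u(s))$ is uniformly continuous on $[0,T]^2$.

Take $\ell=T/n$, apply $S_{T-t}$, and sum over $t=\ell,2\ell,\dots,T$. The terms containing $r$ telescope. Since $r(0)=\phi$ and $r(T)\ge0$, letting $n\to\infty$ gives (5). ∎

Set $\delta=32^{-1/\eta}$. Call $t\ge1$ **regular** if $\omega(16t)\ge\delta\omega(t)$. At a regular time, $m$ and $Q$ each satisfy the same inequality.

**Proposition 5.** *There are a measurable $h\ge0$ on $\Omega$ and constants $C,c>0$ and $\theta\in(0,1)$ with the following properties.*

*(i) $\|v(t)\|_\infty\le C\omega(t/2)$ for all $t\ge0$.*

*(ii) Inequality (5) implies $\int_0^\infty\!\int_\Omega hf(v)\,dx\,ds<\infty$.*

*(iii) For every regular $t$, $\ \int_{\theta t}^{4t}\!\int_\Omega hf(v)\,dx\,ds\ge c\,t\,g(c\,\omega(t))$.*

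We prove this in Sections 4 and 6.

**Proof of Theorem 1.** Assume (4). By (2), for small $\varepsilon$ the function

$$\Lambda(t)=\int_0^tg\big(2\varepsilon C\omega(s/2)\big)\,ds$$

is at most $\log2$. Put $\bar u=\varepsilon e^\Lambda v\le2\varepsilon v$. By (i), $f(\bar u)\le\Lambda'\bar u$. Hence

$$\varepsilon v(t)+\int_0^tS_{t-s}f(\bar u(s))\,ds\le\bar u(t).$$

So the solution with datum $\varepsilon\phi$ is global and at most $2\varepsilon v$.

Conversely, suppose that a nontrivial global solution exists. By comparison, we may take its datum to be a function $\phi$ as above. Put $b_j=16^jg(c\,\omega(16^j))$, and let $\mathcal R$ be the set of $j\ge0$ for which $16^j$ is regular.

The intervals $[\theta16^j,4\cdot16^j]$ have bounded overlap. So Lemma 4, (ii) and (iii) give $\sum_{j\in\mathcal R}b_j<\infty$.

We always have $b_{j+1}\le16b_j$. For $j\notin\mathcal R$, (2) gives $b_{j+1}\le16\delta^\eta b_j=b_j/2$. Therefore

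$$\sum_{j\le n}b_j\le b_0+16\sum_{j\in\mathcal R}b_j+\frac12\sum_{j\le n}b_j .$$

Thus $\sum_jb_j<\infty$, which implies (4). ∎

## 4. Proof of Proposition 5 in cones

Since $\Omega+\overline\Omega\subset\Omega$, we have

$$\tau_{x+y}\ge\tau_x\qquad(x\in\Omega,\ y\in\overline\Omega).\tag{6}$$

Write $\tau=\tau_a$ and $M(t)=\mathbb E[\tau\wedge t]=\int_0^tm$. By (S), $M'/M\ge1/(Kt)$ a.e. Hence

$$M(\theta t)\le\theta^{1/K}M(t)\qquad(0<\theta\le1).\tag{7}$$

**Proof of (i).** Choose $b\in\Omega$ with $b-E\subset\Omega$. Then $\tau_y\le\tau_b$ for $y\in E$. Let $\pi=\mathbb P(Y_{t/2}\in\cdot\,,\tau_b>t/2)$. The Markov property gives $v(t)\le\phi*\pi*\mu_{t/2}$. Therefore

$$\|v(t)\|_\infty\le\mathbb P(\tau_b>t/2)\,\|\phi*\mu_{t/2}\|_\infty\le Cm(t/2)Q(t/2).$$

We also have $\|v(t)\|_1\le\|\phi\|_1\mathbb P(\tau_b>t)\le Cm(t)$.

**Proof of (ii).** Define

$$h(x)=\liminf_{T\to\infty,\ T\in\mathbb N}\frac{\mathbb P(\tau_x>T)}{m(T)} .$$

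Integrating (5) over $\Omega$ gives

$$\int_0^T\!\!\int_\Omega f(v(s,x))\,\mathbb P(\tau_x>T-s)\,dx\,ds\le Cm(T).$$

Use $\mathbb P(\tau_x>T-s)\ge\mathbb P(\tau_x>T)$, divide by $m(T)$, and apply Fatou's lemma.

**Proof of (iii).** Fix a regular $t$. Define stopping times by $\sigma_0=0$ and

$$\sigma_{n+1}=\inf\{s\ge\sigma_n:\ a+Y_s-Y_{\sigma_n}\notin\Omega\},$$

allowing the value $\infty$. On $\{\sigma_n<\infty\}$, the length $\ell_n=\sigma_{n+1}-\sigma_n$ is independent of the past and has the law of $\tau$. Since $\tau>0$ a.s., $\sigma_n\to\infty$.

We have $\sum_n1_{\{\sigma_n\le t\}}(\ell_n\wedge t)\le2t$. Taking expectations gives

$$\sum_n\mathbb P(\sigma_n\le t)\le2t/M(t).\tag{8}$$

*Step 1: a lower bound for $h$.* We claim that

$$h(x+a)\ge\mathbb E[\tau_x\wedge t]/M(t)\qquad(x\in\Omega).\tag{9}$$

Let $F_n=\{\sigma_n<\tau_x\wedge t\}$ and $T>t$. The events $F_n\cap\{\ell_n>T\}$ are disjoint and have probabilities $\mathbb P(F_n)m(T)$.

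Each of them implies $\tau_{x+a}>T$. Indeed, for $s\le\sigma_n$ we have $x+Y_s\in\Omega$. For $\sigma_n\le s\le T$ we have

$$x+a+Y_s=(x+Y_{\sigma_n})+(a+Y_s-Y_{\sigma_n})\in\Omega+\Omega\subset\Omega .$$

Thus $h(x+a)\ge\sum_n\mathbb P(F_n)$.

On the other hand, $\tau_x\wedge t\le\sum_n1_{F_n}(\ell_n\wedge t)$. So $\mathbb E[\tau_x\wedge t]\le M(t)\sum_n\mathbb P(F_n)$, which proves (9).

*Step 2: concentration of the free process.* Let $D_0$ be the union of the unit lattice cubes whose $\mu_t$-measure is at least $2^{-N-1}\delta Q(t)$. There are at most $2^{N+1}/(\delta Q(t))$ of them.

In $\mu_{2t}=\mu_t*\mu_t$, split one factor into its parts on $D_0$ and off $D_0$. A translate of the unit cube meets at most $2^N$ lattice cubes. Hence

$$\delta Q(t)\le Q(2t)\le\mu_t(D_0)Q(t)+\tfrac\delta2Q(t).$$

Let $D$ be the open $1$-neighbourhood of $D_0$. Then

$$\mu_t(D)\ge\delta/2,\qquad|D+E|\le C_1/Q(t),\tag{10}$$

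with $C_1$ independent of $t$.

*Step 3: concentration of the killed process.* Put

$$\nu_s=\mathbb P(Y_s\in\cdot\,,\tau>s),\qquad q(s)=\sup_z\nu_s(D+z)\le m(s).$$

Since $D$ is open, the supremum may be taken over rational $z$. So $q$ is measurable.

Let $r\le t$. Since $\mu_t=\mu_r*\mu_{t-r}$, we have $\sup_z\mu_r(D+z)\ge\delta/2$. Decompose according to the interval $[\sigma_n,\sigma_{n+1})$ that contains $r$. The strong Markov property gives

$$\frac\delta2\le\sup_z\mu_r(D+z)\le\sum_n\mathbb E\big[q(r-\sigma_n);\ \sigma_n\le r\big].$$

Integrating over $r\in[0,t]$ and using (8), we obtain

$$\int_0^tq(s)\,ds\ge\frac\delta4M(t).\tag{11}$$

*Step 4: removing early times and points that are killed quickly.* Choose $\theta$ with $3\theta^{1/K}=\delta/8$. Let

$$B=\{z:\ a+z\in\Omega,\ \mathbb P(\tau_{a+z}>\theta t)\le\tfrac12\}.$$

By the Markov property, $\nu_s(B)\le2\mathbb P(s<\tau\le s+\theta t)$. So $\int_0^t\nu_s(B)\,ds\le2M(\theta t)$. Also $\int_0^{\theta t}q\le M(\theta t)$. Together with (7) and (11), this gives

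$$\int_{\theta t}^t\big(q(s)-\nu_s(B)\big)\,ds\ge\frac\delta8M(t).\tag{12}$$

Suppose that $y\in E\subset2a+\Omega$, $a+z\in\Omega$ and $z\notin B$. Then (6) and (9) give

$$h(y+z)\ge h(2a+z)\ge h_0:=\frac{\theta t}{2M(t)} .$$

*Step 5: conclusion.* For $z_0\in\mathbb R^N$ put

$$G=\{x\in\Omega\cap(E+D+z_0):h(x)\ge h_0\}.$$

By (10), $|G|\le C_1/Q(t)$. Since $\tau_y\ge\tau$ for $y\in E$, we have $v(s)\ge\phi*\nu_s$. Step 4 therefore gives

$$\int_Gv(s)\ge\|\phi\|_1\big(\nu_s(D+z_0)-\nu_s(B)\big).$$

For every $\lambda>0$ we have $f(v)\ge g(\lambda)(v-\lambda)$. Apply this on $G$ and take the supremum over $z_0$:

$$\int_\Omega hf(v(s))\ge h_0\,g(\lambda)\Big[\|\phi\|_1\big(q(s)-\nu_s(B)\big)-\frac{\lambda C_1}{Q(t)}\Big].$$

Choose $\lambda=\delta\|\phi\|_1\omega(t)/(16C_1)$ and integrate over $[\theta t,t]$. By (12) and $tm(t)\le M(t)$,

$$\int_{\theta t}^t\!\int_\Omega hf(v)\ge h_0\,g(\lambda)\,\frac{\delta\|\phi\|_1M(t)}{16}=\frac{\theta\delta\|\phi\|_1}{32}\,t\,g(\lambda).$$

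This proves (iii). ∎

## 5. Verification of the survival condition

**Proposition 6.** *In case (b), condition (S) holds with the function $m$ stated in Theorem 1.*

*Proof.* If $Z$ is deterministic, then it is nondecreasing and there is no killing. Otherwise $\operatorname{Re}\psi(\zeta e_N)\ge c\zeta^2$ near $0$. Then (3) gives

$$\mathbb P(Z_s=0)\le\mathbb Ee^{-|Z_s|}\le Cs^{-1/2}.\tag{13}$$

For symmetric $Z$ it follows that $\mathbb P(Z_s<0)=\frac12+O(s^{-1/2})$, so $m(t)\asymp t^{-1/2}$.

In general, the hypothesis gives $\vartheta\in(0,1)$ such that

$$m(s)\le C(t/s)^\vartheta m(t)\qquad(0<s\le t).\tag{14}$$

Hence $\int_0^tm\le Ktm(t)$. It remains to compare $m_a(t)=\mathbb P(\tau_a>t)$ with $m(t)$.

Let $e_q$ be an independent exponential time of rate $q$, and put $I_q=-\inf_{s\le e_q}Z_s$. The Wiener–Hopf identity, valid for every Lévy process [Sa, §45], states that

$$\mathbb Ee^{-\lambda I_q}=\exp\Big(-\int_0^\infty\frac{e^{-qs}}s\,\mathbb E\big[1-e^{\lambda Z_s};Z_s<0\big]\,ds\Big),\qquad\lambda>0 .$$

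So for $q\le1$, $I_q$ has the law of $I_1$ plus an independent compound Poisson variable with Lévy measure

$$\Pi(dx)=1_{\{x>0\}}\int_0^\infty\frac{e^{-qs}-e^{-s}}s\,\mathbb P(-Z_s\in dx)\,ds .$$

Its total mass is $|\Pi|=-\log m(1/q)+O(1)$. By (13), $\int e^{-x}\,\Pi(dx)=O(1)$. Therefore

$$\mathbb P(I_q<a_N)\ge\mathbb P(I_1<a_N)\,e^{-|\Pi|}\ge c\,m(1/q),$$

$$\mathbb P(I_q\le a_N)\le e^{a_N}\,\mathbb Ee^{-I_q}\le Cm(1/q).$$

The probability $\mathbb P(\tau_a>e_q)$ lies between the two left-hand sides. Thus

$$\int_0^\infty qe^{-qs}m_a(s)\,ds\asymp m(1/q)\qquad(0<q\le1).$$

Taking $q=1/t$ and using monotonicity gives $m_a\le Cm$. Taking $q=1/(Lt)$ with $L,t\ge1$, and using (14), gives

$$cL^{-\vartheta}m(t)\le\frac1{Lt}\int_0^tm_a+m_a(t)\le\frac CLm(t)+m_a(t).$$

For large $L$ this yields $m_a\ge cm$. ∎

**Proposition 7.** *Let $Y$ be symmetric. Suppose that, for large $|z|$, its Lévy measure has a density $\asymp|z|^{-N-\beta}$ with $0<\beta<2$. Then (S) holds in every open convex cone.*

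*Proof.* We may assume $\Omega\ne\mathbb R^N$. Fix $a\in\Omega$ and $t\ge1$, and put $r=Lt^{1/\beta}$. Remove the jumps larger than $r$ and apply Doob's inequality. For a large fixed $L$ this gives

$$\mathbb P\Big(\sup_{s\le t}|Y_s|>r\Big)\le Ctr^{-\beta}\le\tfrac12 .$$

The set $\{z:\operatorname{dist}(z,\Omega^c)>r\}$ has finite Lévy measure $\ell\ge c/t$. Let $\sigma$ be the time of the first jump that belongs to this set, and put $P=\mathbb P(\sigma\le\tau_a\wedge t)$.

On this event, $a+Y_\sigma$ is at distance more than $r$ from $\Omega^c$. So $m_a(t)\ge P/2$. Optional stopping gives $P=\ell\,\mathbb E[\sigma\wedge\tau_a\wedge t]>0$. Hence

$$\int_0^tm_a=\mathbb E[\tau_a\wedge t]\le P/\ell+tP\le Ct\,m_a(t).$$

For $t\le1$ the same bound follows from $m_a(1)>0$.

Given $b\in\Omega$, fix $t$ so that $r>|b|$. On the same event, $a+Y_\sigma\in b+\Omega$. By (6), $m_a(s)\ge P\,m_b(s)$ for all $s$. So all the functions $m_a$ are comparable. ∎

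## 6. Proof of Proposition 5 for the odd problem

Take $h(x)=x_N$. For a bounded odd function $\chi$ on $\mathbb R$ and $0\le w\in L^1(\Omega)$, we have

$$\int_\Omega\chi(x_N)S_tw=\frac12\int_\Omega w(y)\,\mathbb E\big[\chi(Z_t+y_N)-\chi(Z_t-y_N)\big]\,dy .$$

With $\chi=\operatorname{sgn}$, this gives $\|S_tw\|_1\le Cm(t)$ whenever $w$ has bounded support.

With $\chi(s)=\max(-R,\min(s,R))$, the expectation lies in $[0,2y_N]$ and tends to $2y_N$ as $R\to\infty$. Hence $\int hS_tw=\int hw$, with no moment assumption. Testing (5) against $h$ proves (ii).

**Proof of (i).** Choose an open cube $I=(-R,R)^N$ that contains $E$, and let $w=1_{I\cap\Omega}$. The function $\Phi=1_I*\tilde w$ is continuous and odd in $x_N$. It is nonnegative on $\Omega$ and positive on $E$. Thus $\phi\le C\Phi$ on $\Omega$, and positivity of $S_t$ gives

$$\|v(t)\|_\infty\le C\|\mu_{t/2}*1_I\|_\infty\,\|\mu_{t/2}*\tilde w\|_1\le CQ(t/2)\,m(t/2).$$

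Integrating out $x'=(x_1,\dots,x_{N-1})$ gives the one-dimensional odd problem for $Z$, which also preserves positivity. Applying the bound just proved to that problem yields

$$\int v(t,x',x_N)\,dx'\le Cm(t/2)^2 .\tag{15}$$

**Proof of (iii).** Put $\Psi=\operatorname{Re}\psi$. The Fourier transform of $\tilde\phi$ is

$$-2i\int_\Omega\phi(y)\,e^{-iy'\cdot\xi'}\sin(y_N\xi_N)\,dy .$$

Its modulus is at least $c|\xi_N|$ on some ball $|\xi|\le2r$. By Plancherel's theorem,

$$\|v(s)\|_2^2\ge c\int_{|\xi|\le2r}\xi_N^2\,e^{-2s\Psi(\xi)}\,d\xi .$$

The Lévy–Khintchine formula gives $\Psi(\xi\pm\xi^*)\le2\Psi(\xi)+2\Psi(\xi^*)$. For $|\zeta|\le r$, restrict the last integral to each of the balls $B_r\pm\zeta e_N$ and average the two results. Using $(\xi_N+\zeta)^2+(\xi_N-\zeta)^2\ge2\zeta^2$ and (3), we obtain

$$\|v(s)\|_2^2\ge cL^2Q(4s),\qquad\text{where }L^2=\sup_{|\zeta|\le r}\zeta^2e^{-4s\Psi(\zeta e_N)} .$$

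By (3) in dimension one,

$$m(4s)\le C\int_{\mathbb R}\min(1,L^2/\zeta^2)\,d\zeta=4CL .$$

Hence $\|v(s)\|_2^2\ge c\,m(4s)\,\omega(4s)$.

Now let $t$ be regular and $s\in[2t,4t]$. Write $m=m(t)$ and $\omega=\omega(t)$. We have shown that

$$\|v(s)\|_1\le Cm,\qquad\|v(s)\|_\infty\le C\omega,\qquad\|v(s)\|_2^2\ge c\,m\omega .$$

The set $\{v(s)<\varepsilon\omega\}$ contributes at most $C\varepsilon m\omega$ to $\int v(s)^2$. By (15), so does the strip $\{x_N<\varepsilon/m\}$.

For a small fixed $\varepsilon$, the complement $G$ of these two sets therefore satisfies $\int_Gv(s)^2\ge cm\omega$. It follows that $\int_Gv(s)\ge cm$. Consequently

$$\int_\Omega x_Nf(v(s))\ge\frac\varepsilon m\,g(\varepsilon\omega)\int_Gv(s)\ge c\,g(\varepsilon\omega).$$

Integration over $[2t,4t]$ gives (iii). This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Put $D=\frac1{2N}\int|z|^2J(z)\,dz$. In this section $h$ denotes the harmonic function of degree $\gamma$, extended by zero outside $\Omega$.

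### Necessity

We use Kaplan's method [Kp]. Let $\zeta=he^{-|x|^2}$ and $\lambda=2N+4\gamma$. In $\Omega$,

$$\Delta\zeta=(4|x|^2-\lambda)\zeta\ge-\lambda\zeta .$$

The function $\zeta(x)e^{\sqrt\lambda s}$ is continuous and nonnegative on $\mathbb R^{N+1}$, and it is subharmonic where it is positive. It is therefore subharmonic everywhere. So $\Delta\zeta\ge-\lambda\zeta$ in the sense of distributions on $\mathbb R^N$.

We claim that the mean $\bar\zeta(r)$ of $\zeta$ over the sphere $\partial B(x,r)$ satisfies

$$\bar\zeta(r)\ge\Big(1-\frac{\lambda r^2}{2N}\Big)\zeta(x).\tag{16}$$

By mollification, we may assume that $\zeta$ is smooth. Let $b(r)$ be the mean of $\cos(\sqrt\lambda x_1)$ over $\partial B(0,r)$. Then $b(r)\ge1-\lambda r^2/(2N)$.

As long as $b>0$, we have $\big(r^{N-1}(\bar\zeta'b-\bar\zeta b')\big)'\ge0$. So $\bar\zeta/b$ is nondecreasing, and (16) follows. From the first zero of $b$ onwards, the right side of (16) is nonpositive. This proves the claim.

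Put $\zeta_R=he^{-|x|^2/R^2}$. Since $J$ is radial, (16) and scaling give $J*\zeta_R-\zeta_R\ge-\lambda DR^{-2}\zeta_R$.

Let $u$ be a nontrivial global solution, and put $y_R(t)=\int\zeta_Ru(t)$. The equation and Jensen's inequality give

$$y_R'\ge-\lambda DR^{-2}y_R+\int\zeta_Ru^p,\qquad\int\zeta_Ru^p\ge cR^{-(N+\gamma)(p-1)}y_R^p .\tag{17}$$

Since $y_R$ does not blow up, we must have

$$y_R(t)\le CR^{N+\gamma-2/(p-1)}\qquad\text{for all }t\ge0,\ R>0.\tag{18}$$

Suppose that $p\le1+2/(N+\gamma)$. Then $y_R\le C$ for $R\ge1$. Integrate (17) over $[0,T]$, let $R\to\infty$, and then let $T\to\infty$. This gives $\int_0^\infty\!\int hu^p<\infty$.

But (17) also gives $y_{\sqrt t}(t)\ge e^{-\lambda D}y_1(0)>0$ for $t\ge1$. Hence $\int hu(t)^p\ge c/t$, a contradiction. So $p>1+2/(N+\gamma)$.

Now suppose that $J\ge c(1+|x|)^{-N-\beta}$. Then, in $\Omega$,

$$u(1)\ge S_1u_0\ge e^{-1}J*u_0\ge c(1+|x|)^{-N-\beta}.$$

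So $y_R(1)\ge cR^{\gamma-\beta}$ for $R\ge1$. Comparison with (18) as $R\to\infty$ gives $p\ge1+2/(N+\beta)$.

### Sufficiency

We use only the upper bound on $J$. For rapidly decreasing $J$, take any $\beta>\max(2,\gamma)$. The hypotheses allow us to choose $\kappa$ and $\gamma_1$ with

$$0<\kappa<\gamma_1<\gamma,\qquad\kappa\le\beta,\qquad(p-1)(N+\kappa)\ge2 .$$

Write $\rho=(t+|x|^2)^{1/2}$. Homogeneity refers to the scaling $(t,x)\mapsto(\ell^2t,\ell x)$.

*Step 1: a strict supersolution of the heat equation.* The Lipschitz domain $\Omega\cap S^{N-1}$ has first Dirichlet eigenvalue $\gamma(\gamma+N-2)$. A small neighbourhood of its closure therefore has first eigenvalue $\lambda'>\gamma_1(\gamma_1+N-2)$.

Let $\Phi>0$ be the corresponding eigenfunction, and put $H(y)=|y|^{\gamma_1}\Phi(y/|y|)$. Then $H$ is smooth and positive on a conic neighbourhood of $\overline\Omega\setminus\{0\}$. It satisfies $-\Delta H=c_0H/|y|^2$ with $c_0>0$.

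Put $d=N+2\gamma_1$ and

$$P(t,y)=\int_0^\infty s^{(\gamma_1-\kappa)/2-1}(t+s)^{-d/2}e^{-|y|^2/(4(t+s))}\,ds .$$

This function is smooth and positive for $t\ge0$, $(t,y)\ne(0,0)$. It is homogeneous of degree $-N-\kappa-\gamma_1$. With $r=|y|$, it solves $P_t=P_{rr}+\frac{d-1}rP_r$.

Hence $W_0=HP$ is homogeneous of degree $-N-\kappa$. For $y\in\overline\Omega\setminus\{0\}$ it satisfies

$$(\partial_t-\Delta)W_0=c_0W_0/|y|^2,\qquad|\nabla^jW_0|\le CW_0/|y|^j\quad(j=1,2).$$

To remove the singularity at the vertex, fix a unit vector $e\in\Omega$. For small $\varepsilon_1>0$ set

$$y=x+\varepsilon_1(t/\rho)\,e,\qquad W(t,x)=W_0(t,y).$$

If $x\in\overline\Omega$ and $\rho>0$, then $y\in\overline\Omega\setminus\{0\}$ and $|y|\le2\rho$. Also $\nabla_xy=\mathrm{Id}+O(\varepsilon_1)$ and $|\nabla_x^2y|+|\partial_ty|\le C\varepsilon_1/\rho$. So for small $\varepsilon_1$ the chain rule gives

$$(\partial_t-\Delta)W\ge(c_0-C\varepsilon_1)\,W/|y|^2\ge cW/\rho^2\qquad(x\in\overline\Omega).\tag{19}$$

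The function $W$ is smooth and positive near the compact set $\{\rho=1,\ t\ge0,\ x\in\overline\Omega\}$. Multiply it by a homogeneous cutoff of degree zero that equals $1$ near this set. We obtain a smooth $W\ge0$ on $\{t\ge0,\ \rho>0\}$ that satisfies (19) and

$$|\nabla^jW|\le C_j\rho^{-N-\kappa-j}\ \text{ in }\mathbb R^N,\qquad W\asymp\rho^{-N-\kappa}\ \text{ in }\Omega,\qquad\|W(t)\|_1\le Ct^{-\kappa/2}.$$

*Step 2: the nonlocal operator.* Fix $0<\vartheta<\min(1,\beta-2)$. Let $t\ge1$ and $x\in\Omega$. Taylor's formula, radial symmetry and $\int|z|^{2+\vartheta}J<\infty$ give

$$\int_{|z|\le\rho/2}\big(W(t,x-z)-W(t,x)\big)J(z)\,dz=D\Delta W+O(\rho^{-2-\vartheta}W).$$

Since $\kappa\le\beta$, the integral over $|z|>\rho/2$ is at most

$$C\rho^{-N-\beta}\|W(t)\|_1\le C_2t^{-\beta/2}W .$$

Together with (19), this gives $t_0\ge1$ such that

$$D\partial_tW-(J*W-W)\ge c\rho^{-2}W-C_2t^{-\beta/2}W\qquad(t\ge t_0,\ x\in\Omega).$$

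Define

$$\bar u(t,x)=\varepsilon\exp\Big(C_2\int_0^t(t_0+Ds)^{-\beta/2}ds\Big)\,W(t_0+Dt,x)\,1_\Omega(x).$$

The exponential factor is bounded because $\beta>2$. With $\rho$ evaluated at $(t_0+Dt,x)$, we have $\bar u^{p-1}\le C\varepsilon^{p-1}\rho^{-2}$. So for small $\varepsilon$,

$$\partial_t\bar u-(J*\bar u-\bar u)\ge c\rho^{-2}\bar u\ge\bar u^p\quad\text{in }\Omega .$$

Thus $\bar u$ is a positive global supersolution in $L^1\cap L^\infty$. ∎

**Sharpness of (S).** Let $2<\beta<\gamma$, and let $\phi$ be as in Section 3. Then, for $t\ge1$,

$$\|S_t\phi\|_1\asymp t^{-\beta/2},\qquad\|S_t\phi\|_\infty\asymp t^{-(N+\beta)/2}.$$

The upper bounds follow from $S_t\phi\le C\bar u(t)$. The lower bounds follow from the linear version of (17), which gives

$$\int\zeta_{\sqrt t}\,S_t\phi\ge c\int\zeta_{\sqrt t}\,S_1\phi\ge ct^{(\gamma-\beta)/2}.$$

By (6), $\mathbb P(\tau_a>t)\asymp t^{-\beta/2}$ for every $a\in\Omega$. Also $k(t)\asymp t^{-N/2}$. So at $p=1+2/(N+\beta)$ the integral in (T) diverges, although global solutions exist. Since $\gamma$ is arbitrarily large for narrow cones, every survival exponent $\beta/2>1$ occurs.

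The same example shows that the classical sufficient condition $\int^\infty\|S_t\phi\|_\infty^{p-1}dt<\infty$ of [W, M] is not necessary in general.

## 8. Proof of Theorem 3

We regard the equation as an ordinary differential equation in the space of bounded Borel functions. The comparison principle holds pointwise. Let $\Lambda$ be a Lipschitz constant of $F$.

Suppose first that (T) holds. We have $F\le Cf$ on $[0,1]$. For small data, the supersolution of Section 3 gives $u(t)\le2\mu_t*u_0\le CQ(t)$. This tends to $0$ by (3).

Assume from now on that (T) fails.

*Step 1: for every nontrivial solution and every $R$, there are $T$ and $z$ with $u(T)\ge\frac12$ on $B(z,R)$.*

By comparison we may assume $u_0\in L^1$. Suppose that $\sup_{t\ge1,\,x}u<1$. Then $F(u)\ge cf(u)$ for $t\ge1$. So $u(1+\cdot)$ is a bounded supersolution for the reaction $cf$, contradicting Theorem 1(a). Hence $u(t_n,x_n)\to1$ for some $t_n\ge1$ and $x_n\in\mathbb R^N$.

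We have $\mu_1=e^{-1}\delta_0+G\,dx$, where $G=e^{-1}\sum_{j\ge1}J^{*j}/j!$. Since $J$ is even, the continuous function $(J\wedge1)*(J\wedge1)$ is positive at $0$. Therefore $G$ has a positive lower bound a.e. on every ball.

The function $w=1-u$ satisfies $\partial_tw\ge J*w-w-\Lambda w$. Thus

$$w(t_n,x_n)\ge e^{-\Lambda}\big(G*w(t_n-1)\big)(x_n).$$

It follows that $u(t_n-1,x_n+\cdot)\to1$ in $L^1_{\rm loc}$. Since $G\in L^1$ and $0\le u\le1$, we obtain, locally uniformly,

$$u(t_n,x_n+\cdot)\ge\big(G*u(t_n-1)\big)(x_n+\cdot)\longrightarrow1-e^{-1}>\tfrac12 .$$

*Step 2: a compactly supported stationary subsolution.*

Put $F_0(s)=\min\big(F(s),(\frac12-s)_+\big)$. On $B=B(0,R)$, solve

$$\partial_tV=J*(1_BV)-V+F_0(V),\qquad V(0)=\tfrac12 .$$

The datum is a supersolution. So $V$ decreases to an even stationary solution $U$ with $0\le U\le\frac12$.

The energy

$$\mathcal E(V)=\frac12\int_BV\big(V-J*(1_BV)\big)-\int_B\int_0^{V}F_0$$

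has time derivative $-\int_B(\partial_tV)^2$. Its initial value is

$$\tfrac18\int_B(1-J*1_B)-c|B|=o(R^N)-c|B|.$$

Fix $R$ so large that this is negative. Then $\mathcal E(U)<0$, so $U$ is not a.e. zero. Extended by zero, $U$ satisfies $J*U-U+F(U)\ge0$ on $\mathbb R^N$.

*Step 3: spreading.*

Let $\underline u$ be the solution with datum $U$. It is even in $x$ and nondecreasing in $t$. Put

$$\mathcal Z_t=\{z:\underline u(t)\ge U(\cdot-z)\}.$$

These sets increase with $t$. By comparison and translation invariance, $\mathcal Z_t+\mathcal Z_s\subset\mathcal Z_{t+s}$.

Step 1, applied with radius $R+1$, gives $T$ and $z_0$ with $B(z_0,1)\subset\mathcal Z_T$. By evenness, $B(-z_0,1)\subset\mathcal Z_T$ as well. Hence $B(0,2n)\subset\mathcal Z_{2nT}$ for all $n\ge1$. So for some $\theta\in(0,1)$,

$$\underline u(t)\ge\theta\,1_{B(0,r(t))},\qquad\text{with }r(t)\to\infty .$$

Let $\Theta$ solve $\Theta'=F(\Theta)$ with $\Theta(0)=\theta$. Then $\Theta(s)\to1$. The solution $u_r$ with datum $\theta1_{B(0,r)}$ satisfies

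$$0\le\Theta(s)-u_r(s)\le e^{\Lambda s}\,\mu_s*1_{\{|x|\ge r\}} .$$

For fixed $s$, the right side tends to zero locally uniformly as $r\to\infty$. So for every compact set $\mathcal K$ and every $s$,

$$\liminf_{t\to\infty}\ \inf_{\mathcal K}\underline u(t+s)\ge\Theta(s).$$

Thus $\underline u\to1$ locally uniformly. By Step 1, every nontrivial solution dominates a translate of $U$ at some time. It therefore also converges to $1$ locally uniformly. ∎

## References

- [A] M. Alfaro, Fujita blow up phenomena and hair trigger effect: the role of dispersal tails, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 34 (2017), 1309–1327.
- [AK] M. Alfaro, O. Kavian, Blow-up phenomena for positive solutions of semilinear diffusion equations in a half-space: the influence of the dispersion kernel, *Ann. Fac. Sci. Toulouse Math.* 31 (2022), 1259–1286.
- [BC] H. Brezis, X. Cabré, Some simple nonlinear PDE's without solutions, *Boll. Unione Mat. Ital.* 1-B (1998).
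- [CFL] R. Castillo, R. Freire, M. Loayza, Global and nonglobal solutions for an abstract semilinear heat equation, arXiv:2610.04550.
- [E] C.-G. Esseen, On the concentration function of a sum of independent random variables, *Z. Wahrsch. Verw. Gebiete* 9 (1968).
- [F] H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, *J. Fac. Sci. Univ. Tokyo* 13 (1966).
- [GHHS] Gu, Hao, Huang, Sun, Flow decomposition and sharp integral Fujita criteria on weighted graphs, arXiv:2608.06715.
- [GQ] J. García-Melián, F. Quirós, Fujita exponents for evolution problems with nonlocal diffusion, *J. Evol. Equ.* 10 (2010).
- [Ha] K. Hayakawa, On nonexistence of global solutions of some semilinear parabolic differential equations, *Proc. Japan Acad.* 49 (1973).
- [Hi] K. Hisa, Optimal singularities of initial data of a fractional semilinear heat equation in open sets, arXiv:2312.10969.
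- [Kp] S. Kaplan, On the growth of solutions of quasi-linear parabolic equations, *Comm. Pure Appl. Math.* 16 (1963).
- [KST] K. Kobayashi, T. Sirao, H. Tanaka, On the growing up problem for semilinear heat equations, *J. Math. Soc. Japan* 29 (1977).
- [KV] N. Kalton, I. Verbitsky, Nonlinear equations and weighted norm inequalities, *Trans. Amer. Math. Soc.* 351 (1999).
- [Kv] O. Kavian, Remarks on the large time behaviour of a nonlinear diffusion equation, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 4 (1987).
- [LM] H. Levine, P. Meier, The value of the critical exponent for reaction-diffusion equations in cones, *Arch. Rational Mech. Anal.* 109 (1990).
- [LS] R. Laister, M. Sierżęga, A blow-up dichotomy for semilinear fractional heat equations, arXiv:1912.01537.
- [LSZ] D. Lenz, M. Schmidt, I. Zimmermann, Blow-up of nonnegative solutions of an abstract semilinear heat equation with convex source, *Calc. Var. Partial Differential Equations* 62 (2023).
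- [M] P. Meier, On the critical exponent for reaction-diffusion equations, *Arch. Rational Mech. Anal.* 109 (1990).
- [MP] G. Meglioli, F. Punzo, Semigroup criteria for blow-up and global existence of semilinear heat equations on metric measure spaces, arXiv:2610.01588.
- [Sa] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
- [Su] S. Sugitani, On nonexistence of global solutions for some nonlinear integral equations, *Osaka J. Math.* 12 (1975).
- [W] F. Weissler, Existence and non-existence of global solutions for a semilinear heat equation, *Israel J. Math.* 38 (1981).
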